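# Moments of all orders for the stochastic 3D primitive equations and the no-slip 2D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the 3D primitive equations with smooth additive noise of any size, we prove that solutions and invariant measures have finite moments of every order in every Sobolev norm. We prove the same for the $H^1$ norm of the 2D Navier–Stokes equations with no-slip boundary conditions, for noise growing like $\|u\|_{L^2}^\gamma$ with $\gamma<1/2$. We also improve the classical deterministic enstrophy bound from $\exp(C\,\mathrm{Re}^4)$ to $\exp(C\,\mathrm{Re})$. An exactly solvable model shows that this bound and the threshold $1/2$ are optimal among equations of 2D hydrodynamic type.

## 1. Introduction

### Known results

Both equations have global strong solutions. For both, the nonlinearity cancels in the energy estimate but not in the $H^1$ estimate, and moments of the strong norms have been an open problem.

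**Primitive equations.**

- Glatt-Holtz, Kukavica, Vicol and Ziane [GKVZ] proved logarithmic moments in $H^2$.
- Agresti [A] proved that the gradient of the full three-dimensional velocity is $p$-integrable under invariant measures for $p<4/3$. He expected this to fail for $p=2$.
- Lin, Liu and Lu [LLL] recently proved exponential mixing under degenerate noise. Their Lyapunov function controls a sufficiently small power of the $H^1$ norm, and they name the lack of stronger moments as a main difficulty.

**No-slip Navier–Stokes equations.**

- Glatt-Holtz and Ziane [GZ, Remark 2.1(ii)] raised the question of $H^1$ moments at deterministic times.
- Kukavica and Vicol [KV] proved a $\log\log$ moment. Kukavica, Uğurlu and Ziane [KUZ] proved a $\log$ moment and recorded the finiteness of $\mathbb E\|u(t)\|_{H^1}^2$ as open. These papers allow noise of linear growth.
- The standard deterministic bound on the attractor is $\|\nabla u\|_2\lesssim\nu\lambda_1^{1/2}G\,e^{CG^4}$, where $G$ is the Grashof number; see [FMT, Proposition 2.1].

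### Results for the primitive equations

The viscosity is $1$ unless stated otherwise. This loses no generality, by the rescaling $u\mapsto\nu^{-1}u(t/\nu)$, because we make no smallness assumptions. Throughout, $W$ is a cylindrical Wiener process on a Hilbert space $U$, and $L_2$ denotes Hilbert–Schmidt operators.

Write points of $\mathbb T^3=(\mathbb R/\mathbb Z)^3$ as $(x,z)$ with $x\in\mathbb T^2$, and put $\overline g=\int_0^1g\,dz$. Let $\mathbb H^m$ be the space of mean-zero $v\in H^m(\mathbb T^3;\mathbb R^2)$ with $\operatorname{div}_x\overline v=0$. Set
$$w=-\int_0^z\operatorname{div}_xv\,dz',\qquad \mathbf v=(v,w).$$
The equations are
$$dv+(\mathbf v\cdot\nabla v+\nabla_xp-\Delta v)\,dt=\sigma\,dW,\qquad \partial_zp=0.\tag{1}$$
For $\sigma\in L_2(U,\mathbb H^4)$ and $v_0\in\mathbb H^1$ there is a unique global solution, with paths in $C([0,\infty);\mathbb H^1)\cap L^2_{\rm loc}([0,\infty);\mathbb H^2)$. It is a Markov process and has an invariant measure [DGTZ, GKVZ].

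**Theorem 1.** Let $m\ge2$ be an integer and $\sigma\in L_2(U,\mathbb H^{m+2})$. There are $a_0,c,C>0$ such that, for all $v_0\in\mathbb H^1$, $t\ge1$ and $\lambda\ge16$,
$$\mathbb P\Big(\sup_{[t,t+1]}\|v\|_{H^m}>\lambda\Big)\le C\big(1+e^{a_0\|v_0\|_2^2-t}\big)\,\omega(\lambda),\qquad \omega(\lambda)=\exp\Big(-c\Big(\frac{\log\lambda}{\log\log\lambda}\Big)^2\Big).$$
If $v_0\in\mathbb H^{m+2}$, the supremum over $[0,1]$ has tail at most $C(v_0)\omega(\lambda)$. Every invariant measure $\mu$ satisfies $\mu(\|v\|_{H^m}>\lambda)\le C\omega(\lambda)$.

All these random variables therefore have moments of every order. In particular $\int\|\nabla\mathbf v\|_2^p\,d\mu<\infty$ for all $p$. So the $L^2$ integrability that was expected to fail in [A] holds for $H^4$ noise.

### Results for 2D flows

Let $H$ be a separable real Hilbert space with norm $\|\cdot\|$, and let $A\ge0$ be self-adjoint. Put $\Lambda=A^{1/2}$, $V=D(\Lambda)$ with the graph norm, and $[u]=(\|u\|\,\|\Lambda u\|)^{1/2}$. Let $b(u,v,w)=\langle B(u,v),w\rangle$ be a trilinear form on $V$ with
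$$b(u,v,w)=-b(u,w,v),\qquad |b(u,v,w)|\le C_b\,[u]\,\|\Lambda v\|\,[w].\tag{H}$$
This is essentially the class of [CM]. By Ladyzhenskaya's inequality, it contains the no-slip Navier–Stokes equations on **every open subset of $\mathbb R^2$**, with $C_b=\sqrt2$ and $\|\Lambda u\|=\|\nabla u\|_2$.

**Theorem 2.** Assume (H), and let $u'+\nu Au+B(u,u)=f\in H$ with $u(0)=u_0\in V$. There is $C$, depending only on $C_b$, with the following properties.

(a) If $f=0$, then $\sup_{t\ge0}\|\Lambda u(t)\|\le Ce^{C\|u_0\|/\nu}\|\Lambda u_0\|$.

(b) If $A\ge\lambda_1>0$ and $G=\|f\|/(\nu^2\lambda_1)$, then $\limsup_{t\to\infty}\|\Lambda u(t)\|\le C\nu\lambda_1^{1/2}e^{CG}$.

Now consider
$$du+(Au+B(u,u))\,dt=f\,dt+\sigma(u)\,dW,\tag{2}$$
where $f\in H$, the map $\sigma:H\to L_2(U,H)$ is Lipschitz, and
$$\|\sigma(u)\|_{L_2(U,H)}\le L(1+\|u\|)^\gamma,\qquad\|\sigma(u)\|_{L_2(U,V)}\le L(1+\|u\|_V).\tag{3}$$
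For $u_0\in H$ there is a unique solution with paths in $C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$, and it is Markov [LR, Theorem 5.1.3].

**Theorem 3.** Assume (H) and (3) with $0\le\gamma<1$. Let $\lambda\ge2$.

(a) For all $T,R_0$ there are $c,C>0$ such that, whenever $\|u_0\|_V\le R_0$,
$$\mathbb P\Big(\sup_{[0,T]}\|u\|_V>\lambda\Big)\le Ce^{-c(\log\lambda)^{2-2\gamma}}.$$

(b) Suppose $A\ge\lambda_1>0$. There are $a_0,c,C>0$ such that, with $\Psi(u)=\exp(a_0(1+\|u\|^2)^{1-\gamma})$, for all $u_0\in H$ and $t\ge1$,
$$\mathbb P\Big(\sup_{[t,t+1]}\|u\|_V>\lambda\Big)\le C\big(1+e^{-t}\Psi(u_0)\big)e^{-c(\log\lambda)^{2-2\gamma}}.$$
Every invariant measure satisfies $\mu(\|u\|_V>\lambda)\le Ce^{-c(\log\lambda)^{2-2\gamma}}$.

Thus all moments are finite when $\gamma<1/2$. For additive noise the enstrophy has at most log-normal tails.

**Theorem 4 (optimality).** There is a system satisfying (H), with $f=0$, that has the following properties.

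(a) For every $R>1$, some deterministic solution with $\|u_0\|=R$ satisfies $\sup_t\|\Lambda u\|\ge R^{-3/2}e^{(R-1)/2}\|\Lambda u_0\|>0$.

(b) For each $\gamma\in[0,1]$ there is a Lipschitz $\sigma$ satisfying (3) such that, for large $\lambda$,
$$\sup_{\|u_0\|_V\le2}\mathbb P\Big(\sup_{[0,2]}\|u\|_V\ge\lambda\Big)\ge\begin{cases}e^{-C(\log\lambda)^{2-2\gamma}},&\gamma<1,\\ e^{-C(\log\log\lambda)^2},&\gamma=1.\end{cases}$$

So (H) implies bounds on all moments, uniformly over bounded data, exactly when $\gamma<1/2$. We do not settle the case $\gamma\ge1/2$, which includes linear noise, for the Navier–Stokes equations themselves. Theorem 4 shows that a positive answer there needs structure beyond (H).

### The idea

We start from the method of Li, Liu and Xie [LLX] for the critical Leray-$\alpha$ model. They use a commutator estimate to bound the nonlinearity by a quantity that the energy controls, and then localize with a stopping time for that quantity. This gives them moments in the subcritical case, but not in the critical case.

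The obstruction is quantitative. If the energy norm is $R$, Gronwall's lemma costs $e^{CR^2}$, while for additive noise the tail bound for $R$ is only $e^{-cR^2}$.

We show that, after this localization, a critical equation behaves like a subcritical one **with margin $c/R$**. For (1), a nonlinear commutator estimate of Rochberg–Weiss and Iwaniec–Sbordone type [RW, IS] controls the $L^{2+c/R}$ norm. For (2), we use the cancellation in (H) and a hole-filling argument on dyadic tail energies; such energies were used in [BMR]. The cost falls to $R^{CR}$ and $e^{CR}$ respectively.

## 2. Tails of the energy

Put $\mathcal E_T(u)^2=\sup_{t\le T}\big(\|u(t)\|^2+\int_0^t\|\Lambda u\|^2\big)$. The following standard lemma uses only the identity
$$d\|u\|^2+2\|\Lambda u\|^2dt=\big(2\langle f,u\rangle+\|\sigma(u)\|_{L_2}^2\big)dt+2\langle u,\sigma(u)dW\rangle.$$
It therefore applies also to (1), with $\gamma=0$, $f=0$ and $A=-\Delta$.

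**Lemma 5.** Let $\gamma<1$.

(i) There are $C_1,c>0$, depending on $T$, such that $\mathbb P(\mathcal E_T(u)\ge r)\le e^{-cr^{2-2\gamma}}$ for $r\ge C_1(1+\|u_0\|)$.

(ii) If $A\ge\lambda_1>0$ and $a_0$ is small, then $\mathbb E\Psi(u(t))\le e^{-t}\Psi(u_0)+C$. Moreover $\int\Psi\,d\mu\le C$ for every invariant measure $\mu$.

*Proof.* (i) Stop when $\|u\|^2+\int_0^t\|\Lambda u\|^2$ reaches $r^2$. If this happens by time $T$, the initial value and the drift contribute at most $\|u_0\|^2+CT(r+r^{2\gamma})\le r^2/2$. So the martingale reaches $r^2/2$ while its quadratic variation is at most $CTr^{2+2\gamma}$. The exponential martingale inequality gives the claim.

(ii) Put $s=1+\|u\|^2$. By Itô's formula, the drift of $\Psi(u)$ is at most
$$a_0s^{-\gamma}\big((1-\gamma)(C-\lambda_1s)+Ca_0s\big)\Psi.$$
For small $a_0$ this is at most $C'-\Psi$. Localization and Fatou's lemma give the first claim. For the second, invariance gives
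$$\int(\Psi\wedge n)\,d\mu\le\int\big((e^{-t}\Psi+C)\wedge n\big)\,d\mu.$$
Let $t\to\infty$ and then $n\to\infty$. ∎

## 3. The primitive equations

Let $Q=\nabla_x\Delta_x^{-1}\operatorname{div}_x$. It is a self-adjoint projection, bounded on $L^s(\mathbb T^2)$ locally uniformly in $s\in(1,\infty)$. In this section
$$B(v,v')=\mathbf v\cdot\nabla v'-Q\,\overline{\mathbf v\cdot\nabla v'}.$$

**Proposition 6.** Let $m\ge2$ and $R\ge2$. Suppose that $y\in C([0,2];\mathbb H^1)\cap L^2(0,2;\mathbb H^2)$ solves
$$\partial_ty-\Delta y+B(y+Z,y+Z)=0,$$
and that
$$\|y\|_{L^\infty L^2}+\|\nabla y\|_{L^2L^2}+\|Z\|_{L^\infty\mathbb H^{m+2}}\le R.$$
Then $\sup_{[1,2]}\|y\|_{H^m}\le R^{CR}$, where $C$ depends only on $m$.

For a vector field $g$ on $\mathbb T^3$ write
$$X_q(g)=\int|g|^q,\qquad D_q(g)=\int|g|^{q-2}|\nabla g|^2.$$

### 3.1 The pressure gains a factor $\varepsilon$

**Lemma 7.** Let $y\in\mathbb H^2$, $0<\varepsilon\le1/4$, $q=2+\varepsilon$ and $\Pi=Q\,\overline{\operatorname{div}_x(y\otimes y)}$. Then, with an absolute constant $C_2$,
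$$\Big|\int_{\mathbb T^3}\Pi\cdot|y|^\varepsilon y\Big|\le C_2\,\varepsilon\,\|y\|_2\,\big(D_q(y)+X_q(y)\big).$$

*Proof.* Put $r=4+\varepsilon$, $D=D_q(y)$ and $X=X_q(y)$. On $\mathbb T^2$ define
$$\rho=\big(\overline{|y|^2}\big)^{1/2},\qquad d=\big(\overline{|y|^\varepsilon|\nabla y|^2}\big)^{1/2}.$$
The Cauchy–Schwarz and Jensen inequalities give $\overline{|y||\nabla y|}\le\rho^{1-\varepsilon/2}d$. Since $3/r=(1-\varepsilon/2)/r+1/2$, it follows that
$$\|\Pi\|_{r/3}\le C\|\rho\|_r^{1-\varepsilon/2}D^{1/2}.\tag{4}$$
The same inequality gives $\rho^{\varepsilon/2}|\nabla\rho|\le d$, so $|\nabla\rho^{r/2}|\le3\rho d$. Also $\|\rho^{r/2}\|_1\le\|\rho\|_2X^{1/2}$. The embedding $W^{1,1}(\mathbb T^2)\subset L^2$ yields
$$\|\rho\|_r^{r/2}\le C\|y\|_2(D+X)^{1/2}.\tag{5}$$

Next we prove the commutator estimate
$$\big\|Q\,\overline{|y|^\varepsilon y}\big\|_{r/(1+\varepsilon)}\le C\varepsilon\|\rho\|_r^{1+\varepsilon},\tag{6}$$
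following the method of [RW, IS]. By homogeneity we may assume $\|\rho\|_r=1$. The exponent dual to $r/(1+\varepsilon)$ is $r/3$. Let $\varphi$ be a simple vector-valued function with $\|\varphi\|_{r/3}=1$. For complex $|\zeta|<1/2$ set
$$\varphi_\zeta=|\varphi|^{(\varepsilon-\zeta)/3}\varphi,\qquad\Phi(\zeta)=\int_{\mathbb T^2}\overline{|y|^\zeta y}\cdot Q\varphi_\zeta.$$
The bar still denotes the vertical average, so $\Phi$ is holomorphic.

Let $s=\operatorname{Re}\zeta$. The first factor is bounded pointwise by $\rho^{1+s}$, so its $L^{r/(1+s)}$ norm is at most $1$. The function $\varphi_\zeta$ has norm $1$ in the dual space $L^{r/(3+\varepsilon-s)}$. Since $r/(1+s)\in[8/3,17/2]$, we get $|\Phi|\le C$. Moreover $\Phi(0)=0$, because $Q\overline y=0$. The Schwarz lemma gives $|\Phi(\varepsilon)|\le2C\varepsilon$, which proves (6).

Since $Q\Pi=\Pi$, the integral in the lemma equals $\int_{\mathbb T^2}\Pi\cdot Q\,\overline{|y|^\varepsilon y}$. By (4) and (6), its modulus is at most $C\varepsilon\|\rho\|_r^{r/2}D^{1/2}$. Now apply (5). ∎

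### 3.2 Proof of Proposition 6

Write $v=y+Z$. The letter $K$ denotes constants of the form $R^{CR}$, with $C=C(m)$ changing from line to line. After Step 1 we estimate $v$, then $\partial_zv$, then $\nabla v$, as in [CT, KZ]. We must avoid ever exponentiating $K$.

Put $\delta=1/(m+4)$. We use the following observation.

> **(∗)** Suppose $\Theta,D,g\ge0$ satisfy $\Theta'+D\le g$ on $[s,2]$, and $\int_s^2(\Theta+g)\le K$. Then $\sup_{[s+\delta,2]}\Theta+\int_{s+\delta}^2D\le K$.

To see this, integrate from a time in $[s,s+\delta]$ at which $\Theta\le K/\delta$. Step 1, and each of the $m+3$ uses of (∗), moves the left endpoint of the time interval by $\delta$. All bounds therefore hold on $[1,2]$. The regularity needed for the computations is justified at the end.

Because $\overline{\mathbf v\cdot\nabla v}=\overline{\operatorname{div}_x(v\otimes v)}$, the equation reads
$$\partial_ty-\Delta y+\mathbf v\cdot\nabla y=\Pi+F,\qquad F=-\mathbf v\cdot\nabla Z+Q\,\overline{\operatorname{div}_x(v\otimes v-y\otimes y)}.$$
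Here $\|F\|_{L^2L^2}\le CR^2$. The field $\mathbf v$ is periodic and divergence free, so for $2\le q\le4$,
$$\tfrac1qX_q(y)'+D_q(y)\le\int(\Pi+F)\cdot|y|^{q-2}y.\tag{7}$$

**Step 1: large velocities carry little energy.** Take $\varepsilon=\min\{1/4,\,1/(C_2R)\}$ and $q=2+\varepsilon$. By Lemma 7,
$$\tfrac1qX_q'\le X_q+\|F\|_2\,\big\||y|^{1+\varepsilon}\big\|_2.$$
Interpolating the energy bounds gives $\iint|y|^{10/3}\le CR^{10/3}$. Hence the last term has time integral at most $CR^4$. At some time in $[0,\delta]$ we have $\|y\|_{H^1}\le CR$. Therefore $X_q\le CR^4$ on $[\delta,2]$.

Let $\eta>0$ be a small absolute constant, and put $k=(CR^4/\eta^2)^{1/\varepsilon}$. Then $k\le K$ and
$$\int_{\{|y|>k\}}|y|^2\le k^{-\varepsilon}X_q\le\eta^2\quad\text{on }[\delta,2].\tag{8}$$

**Step 2: the $L^4$ norm.** Let $X=X_4(y)$ and $D=D_4(y)$. We have $\|\Pi\|_2\le CD^{1/2}$. By $W^{1,1}(\mathbb T^2)\subset L^2$ and (8),
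$$\Big\|\overline{(|y|^3-k^3)_+}\Big\|_2\le C\int_{\{|y|>k\}}\big(|y|^2|\nabla y|+|y|^3\big)\le C\eta(D+X)^{1/2}.$$
For $\eta$ small enough this gives
$$\int|\Pi||y|^3\le CD^{1/2}\big(k^3+\eta(D+X)^{1/2}\big)\le\tfrac14(D+X)+K.$$
The Sobolev inequality for $|y|^2$ gives
$$\int|F||y|^3\le C\|F\|_2X^{3/8}(D+X)^{3/8}\le\tfrac14(D+X)+C\|F\|_2^{8/5}X^{3/5}.\tag{9}$$
By (7), the function $\Theta=(1+X)^{2/5}$ satisfies $\Theta'\le K\Theta+C\|F\|_2^{8/5}$. The energy bound already gives $\int\Theta\le CR^2$. So (∗) applies, and $\|v\|_4\le K$.

**Step 3: the vertical derivative.** The field $\xi=\partial_zy$ solves
$$\partial_t\xi-\Delta\xi+\mathbf v\cdot\nabla\xi=(\operatorname{div}_xv)\xi-\xi\cdot\nabla_xv+F_1,$$
where
$$F_1=(\operatorname{div}_xv)\partial_zZ-\partial_zZ\cdot\nabla_xv-\mathbf v\cdot\nabla\partial_zZ.$$
Since $H^4\subset W^{2,\infty}$, we have $\|F_1\|_{L^2L^2}\le CR^2$.

For $q\in\{2,4\}$, test with $|\xi|^{q-2}\xi$ and write $X=X_q(\xi)$, $D=D_q(\xi)$. After integration by parts in $x$, the first two terms on the right contribute at most
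$$C\int|v||\xi|^{q-1}|\nabla\xi|\le C\|v\|_4\big\||\xi|^{q/2}\big\|_4D^{1/2}\le KX^{1/8}(D+X)^{7/8}\le\tfrac14D+KX.$$
For $q=2$ we get $X'+D\le KX+\|F_1\|_2^2$, with $\int X\le R^2$. By (∗), $\int\|\nabla\xi\|_2^2\le K$, and so $\int\|\xi\|_4^2\le K$.

For $q=4$, use (9) with $F_1,\xi$ in place of $F,y$. Then $\Theta=(1+X)^{2/5}$ satisfies $\Theta'\le K\Theta+C\|F_1\|_2^{8/5}$ and $\int\Theta\le K$. By (∗), $\|\partial_zv\|_4\le K$.

**Step 4: Sobolev norms.** Let $1\le j\le m$, and suppose that $\|v\|_{H^{j-1}}\le K$ and $\int\|y\|_{H^j}^2\le K$. For $j=1$ this is the energy bound. We claim that
$$\|\mathbf v\cdot\nabla v\|_{H^{j-1}}\le K(1+\|v\|_{H^{j+1}})^{7/8}.\tag{10}$$
In each case we interpolate between $H^{j-1}$ and $H^{j+1}$.

*Case $j=1$.* The left side is at most $C(\|v\|_4+\|\partial_zv\|_4)\|\nabla v\|_4\le K\|v\|_{H^{7/4}}$, which gives (10).

*Case $j=2$.* We have
$$\|\nabla(\mathbf v\cdot\nabla v)\|_2\lesssim(\|v\|_4+\|\partial_zv\|_4)\|v\|_{W^{2,4}}+\|\nabla v\|_4^2+\|w\|_8\|\nabla\partial_zv\|_{8/3}.$$
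The factors satisfy
$$\|v\|_{W^{2,4}}\lesssim\|v\|_{H^{11/4}}\le K\|v\|_{H^3}^{7/8},\qquad\|\nabla v\|_4+\|w\|_8\lesssim\|v\|_{H^{7/4}}\le K\|v\|_{H^3}^{3/8},$$
$$\|\nabla\partial_zv\|_{8/3}\lesssim\|\partial_zv\|_4^{1/2}\|v\|_{H^3}^{1/2}.$$
The bound on $w$ uses $|w|\lesssim\overline{|\nabla_xv|}$ and $H^{3/4}(\mathbb T^2)\subset L^8$. The last bound is the Gagliardo–Nirenberg inequality. Together they give (10).

*Case $j\ge3$.* The usual product estimate bounds the left side by
$$C\|v\|_{W^{1,\infty}}\|v\|_{H^j}\lesssim\|v\|_{H^{j-1/4}}\|v\|_{H^j}\le K\|v\|_{H^{j+1}}^{3/8+1/2}.$$

Take $\|y\|_{H^j}=\|(-\Delta)^{j/2}y\|_2$. Then (10) and Young's inequality give
$$(\|y\|_{H^j}^2)'+\|y\|_{H^{j+1}}^2\le K.$$
Now (∗) closes the induction and gives $\|y\|_{H^m}\le K$ on $[1,2]$.

**Regularity.** Steps 1 and 2 need only the assumed regularity. For $j\ge2$, the Sobolev product rule gives
$$\|B(v,v')\|_{H^{j-3/2}}\lesssim\|v\|_{H^j}\|v'\|_{H^j},\qquad\|B(v,v)\|_{H^{j-1}}\lesssim\|v\|_{H^j}\|v\|_{H^{j+1/2}}.$$
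By contraction and linear parabolic regularity, data in $H^j$ have a local solution in $CH^j\cap L^2H^{j+1}$. It persists while its $H^j$ norm is bounded, and it agrees with $y$ by the usual $L^2$ uniqueness estimate for strong solutions.

Now $y(t)\in H^2$ for almost every $t$. Started from such a time, the inequalities of Steps 3 and 4 keep the $H^2$ norm finite. Induction on $j$ gives $y\in C((0,2];H^m)\cap L^2_{\rm loc}((0,2];H^{m+1})$, which justifies the computations. ∎

### 3.3 Proof of Theorem 1

Let $Z(t)=\int_0^te^{(t-s)\Delta}\sigma\,dW$. This is a Gaussian element of $C([0,2];\mathbb H^{m+2})$. By Fernique's theorem its norm exceeds $r$ with probability at most $Ce^{-cr^2}$. Lemma 5(i) and Proposition 6, applied to $y=v-Z$, give for $r\ge2$
$$\mathbb P\Big(\sup_{[1,2]}\|v\|_{H^m}>r^{Cr}\Big)\le Ce^{-cr^2}+\mathbf 1\{C_1(1+\|v_0\|_2)>r\}.\tag{11}$$
Apply the Markov property at time $t-1$, or integrate (11) against $\mu$. Bound the expectation of the indicator by Lemma 5(ii) and Chebyshev's inequality. Then take $r=c'\log\lambda/\log\log\lambda$ with $c'$ small. Bounded values of $\lambda$ are covered by enlarging $C$.

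For the interval $[0,1]$, replace $Z$ by $Z+e^{t\Delta}v_0$, so that $y(0)=0$. Extend $y$ and $Z$ by zero to negative times, and apply Proposition 6 on $[-1,1]$. ∎

**A consequence for mixing.** Consider solutions even in $z$, with the finite-rank Fourier noise satisfying the saturation condition of [LLL]. That paper proves that the law of $v(t)$ converges exponentially to $\mu$ in the Wasserstein distance of $1\wedge\|\cdot\|_{H^1}$. For the difference $g$ of a coupled pair,
$$\|g\|_{H^m}^2\le C(1\wedge\|g\|_{H^1})(1+\|g\|_{H^{2m-1}})^2.$$
Theorem 1 and the Cauchy–Schwarz inequality therefore give exponential convergence in the $p$-Wasserstein distance on $H^m$, for all $m$ and all $1\le p<\infty$.

## 4. Two-dimensional flows

**Proposition 8.** Assume (H). Let $Z\in C([0,T];V)$, and let $y\in C([0,T];H)\cap L^2(0,T;V)$ solve
$$y'+Ay+B(y+Z,y+Z)=0,\qquad y(0)=0.$$
Suppose $E,M\ge1$ satisfy $\sup\|y\|^2+\int_0^T\|\Lambda y\|^2\le E^2$ and $\sup\|Z\|_V\le M$. Then $y\in C([0,T];V)$ and
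$$\sup_{[0,T]}\|\Lambda y\|\le CM^4e^{CE},\qquad C=C(C_b,T).$$

*Proof.* Let $\eta\in(0,1)$ be a constant depending only on $C_b$, to be fixed in Step 3. Let $N\ge1$, $N_j=2^jN$ and $\kappa=2^{-1/8}$. Decompose $y$ spectrally:
$$y_0=\mathbf 1_{[0,N]}(\Lambda)y,\qquad y_j=\mathbf 1_{(N_{j-1},N_j]}(\Lambda)y\quad(j\ge1).$$
Write $y_{\le n}$ and $y_{>n}$ for the partial sums. Set $x_{-1}=E$, and for $n\ge0$ define
$$x_n^2=\sup_t\|y_{>n}\|^2+\int_0^T\|\Lambda y_{>n}\|^2,\qquad d_n=\int_0^T\|\Lambda y_n\|^2,$$
$$\alpha_n=\sum_{j=0}^n\kappa^{n-j}x_{j-1},\qquad\beta_n(t)=\sum_{j\ge0}\kappa^{2|j-n|}\|\Lambda y_j(t)\|,\qquad\delta_n=\sum_{j\ge0}\kappa^{2|j-n|}d_j.$$
Then $\|y_j\|\le x_{j-1}$, $\ \sum_{i\ge j}d_i\le x_{j-1}^2$, and $\int\beta_n^2\le C\delta_n$.

**Step 1: the energy flux is local in frequency.** Test the equation with $y_{>n}$. By antisymmetry,
$$x_n^2\le3\int_0^T|b(y+Z,\,y_{\le n}+Z,\,y_{>n})|\,dt.$$
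Since $[y_{>n}]\le N_n^{-1/2}\|\Lambda y\|$, the terms containing $Z$ contribute at most $CN_n^{-1/2}M^2E^2$. Choose $N=C'(ME/\eta)^4$ so that this is at most $\eta^2\kappa^{4n}$.

For the remaining term we use $[y_i]\le N_i^{1/2}x_{i-1}$ and $\|\Lambda y_i\|\le N_ix_{i-1}$ for $i\ge0$, and $[y_i]\le2N_i^{-1/2}\|\Lambda y_i\|$ for $i\ge1$. Let $j\le n$. If $i\le j$, then
$$N_n^{-1/2}[y_i]\|\Lambda y_j\|\le\kappa^{4(n-i)}x_{i-1}\|\Lambda y_j\|\le\big(\kappa^{n-i}x_{i-1}\big)\big(\kappa^{2(n-j)}\|\Lambda y_j\|\big).$$
If $i>j$, then
$$N_n^{-1/2}[y_i]\|\Lambda y_j\|\le2\kappa^{4(n-j)+4(i-j)}x_{j-1}\|\Lambda y_i\|\le2\big(\kappa^{n-j}x_{j-1}\big)\big(\kappa^{2|i-n|}\|\Lambda y_i\|\big).$$
Also $\sum_{k>n}[y_k]\le2N_n^{-1/2}\beta_n$. Summing (H) over $i\ge0$, $j\le n$ and $k>n$ gives
$$|b(y,y_{\le n},y_{>n})|\le6C_b\alpha_n\beta_n^2.$$
Hence
$$x_n^2\le C\alpha_n\delta_n+\eta^2\kappa^{4n}.\tag{12}$$

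**Step 2: the tail is small after $O(E)$ shells.** We have $\alpha_{n+1}=\kappa\alpha_n+x_n$. By (12) and Young's inequality,
$$\alpha_{n+1}\le\tfrac{1+\kappa}2\alpha_n+C\delta_n+\eta\kappa^{2n}.$$
Moreover,
$$\sum_{k\ge n}\delta_k\le C\Big(\sum_{j\ge n}d_j+\sum_{j<n}\kappa^{2(n-j)}d_j\Big)\le C\sum_{j\le n}\kappa^{2(n-j)}x_{j-1}^2\le C\alpha_n^2.$$
So $S_n=\sum_{k\ge n}\alpha_k$ is finite, and $S_n\le C(\alpha_n+\alpha_n^2+\eta)$. Whenever $\alpha_n\ge\eta$, we therefore have $S_n\le C_\eta\alpha_n^2$ and
$$\sqrt{S_n}-\sqrt{S_{n+1}}\ge\frac{\alpha_n}{2\sqrt{S_n}}\ge c_\eta>0.$$
Since $\alpha_0=E\ge1$, we have $\sqrt{S_0}\le CE$. Thus $\alpha_n<\eta$ for some $1\le n\le C_\eta E$, and then $x_{n-1}<\eta$. With $K=N_{n-1}$ we have proved
$$\sup_t\|\mathbf 1_{(K,\infty)}(\Lambda)y\|\le\eta,\qquad K\le C_\eta M^4e^{C_\eta E}.\tag{13}$$

**Step 3: the $V$ norm.** By (H) and duality,
$$\|e^{-sA}B(g,h)\|+s^{1/2}\|\Lambda e^{-sA}B(g,h)\|\le Cs^{-1/4}[g]\,\|\Lambda h\|.\tag{14}$$
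A contraction argument gives local solutions that are continuous in $V$ and persist while their $V$ norm is bounded. They agree with $y$, since $|b(g,u,g)|\le C_b\|g\|\|\Lambda g\|\|\Lambda u\|$ gives uniqueness in the energy class. So it suffices to bound $Y=\sup_{[0,T']}\|\Lambda y\|$ when $y\in C([0,T'];V)$. We may assume $Y\ge M$.

Put $\tau=Y^{-2}$ and apply Duhamel's formula on $[(t-\tau)_+,t]$. Split the initial value at frequency $K$, and do the same with the $y$ in the first argument of $B$. By (13) and (14),
$$\|\Lambda y(t)\|\le KE+\eta\tau^{-1/2}+C\tau^{1/4}\big((\eta Y)^{1/2}+K^{1/2}E+M\big)Y.$$
Hence
$$Y\le KE+C\eta^{1/2}Y+C(K^{1/2}E+M)Y^{1/2},$$
with $C$ depending only on $C_b$. Fix $\eta$ so that $C\eta^{1/2}\le1/2$. Then $Y\le C(KE^2+M^2)$, and (13) completes the proof. ∎

**Proof of Theorem 2.** Rescale so that $\nu=1$. Replacing $(A,b,f,t)$ by $(\ell^{-2}A,\ell^{-2}b,\ell^{-2}f,\ell^2t)$ preserves the equation and the constant $C_b$.

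(a) If $\Lambda u_0=0$, the solution is constant. Otherwise we may assume $\|\Lambda u_0\|=1$. Given $t$, the energy equality provides $s\in[(t-1)_+,t]$ with $\|u(s)\|_V\le C(1+\|u_0\|)$; take $s=0$ if $t\le1$. Apply Proposition 8 on $[s,s+1]$ with $Z=e^{-(\cdot-s)A}u(s)$ and $y=u-Z$. We can take $E,M\le C(1+\|u_0\|)$, which gives (a).

(b) We may assume $\lambda_1=1$. For large $t$, the energy inequality gives $\|u(t)\|^2+\int_{t-1}^{t+1}\|\Lambda u\|^2\le C(1+G)^2$. Argue as in (a), with $Z'+AZ=f$ and $Z(s)=u(s)$. Now $E,M\le C(1+G)$. ∎

**Proof of Theorem 3.** Let $Z$ solve $dZ+AZ\,dt=f\,dt+\sigma(u)dW$ with $Z(0)=0$. By (3), $\sigma(u)\in L^2(0,T;L_2(U,V))$ almost surely, so $Z\in C([0,T];V)$.

Let $r\ge C_1(1+\|u_0\|)$ with $C_1$ large. We claim that, with probability at least $1-3e^{-cr^{2-2\gamma}}$,
$$\mathcal E_T(u)\le r,\qquad\mathcal E_T(Z)\le r,\qquad\sup_{[0,T]}\|\Lambda Z\|\le r^2.\tag{15}$$
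The first bound is Lemma 5(i). For the other two, stop when $\mathcal E_t(u)$ reaches $r$. The second bound then follows by the proof of Lemma 5(i).

For the third, (3) gives $\int\|\sigma(u)\|_{L_2(U,V)}^2\le Cr^2$ up to this stopping time. Apply Itô's formula to $\|\Lambda Z\|^2$, and stop also when it reaches $r^4$. The drift contributes at most $Cr^2$, and the quadratic variation is at most $Cr^6$. So the level $r^4$ is reached with probability at most $e^{-cr^2}$. This proves (15).

For (a), take also $r\ge R_0$. On the event (15), apply Proposition 8 with $Z+e^{-tA}u_0$ in place of $Z$. We can take $E\le Cr$ and $M\le Cr^2$, so $\sup_{[0,T]}\|u\|_V\le e^{Cr}$. Choose $r=C^{-1}\log\lambda$.

For (b), take $T=2$. On the event (15), choose $s\in[0,1]$ with $\|(u-Z)(s)\|_V\le Cr$. Apply Proposition 8 pathwise on $[s,2]$, with $Z+e^{-(\cdot-s)A}(u-Z)(s)$ in place of $Z$. This gives
$$\mathbb P\Big(\sup_{[1,2]}\|u\|_V>e^{Cr}\Big)\le3e^{-cr^{2-2\gamma}}+\mathbf 1\{C_1(1+\|u_0\|)>r\}.$$
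Conclude by the Markov property and Lemma 5(ii), as after (11). ∎

## 5. An exactly solvable model: proof of Theorem 4

Let $H=L^2(0,\infty)$ and $(Au)(k)=ku(k)$. Put $Ju(k)=\int_k^\infty s^{-1/2}u(s)\,ds$ and
$$b(u,v,w)=\iint_{0<k<l}Ju(l-k)\,\sqrt{k/l}\;\big(w(k)v(l)-v(k)w(l)\big)\,dk\,dl.$$

**The model satisfies (H).** Antisymmetry is clear. By Cauchy–Schwarz,
$$|Ju(k)|\le\sqrt2\,k^{-1/4}\|A^{1/4}u\|\le\sqrt2\,k^{-1/4}[u].$$
Write the two terms of $b$ in terms of $A^{1/2}v$ and $A^{1/4}w$. Both kernels are then at most $\sqrt2\,[u]\,(l-k)^{-1/4}l^{-3/4}$. The substitution $k=sl$ gives
$$\iint_{k<l}(l-k)^{-1/4}l^{-3/4}|g(k)h(l)|\,dk\,dl\le\|g\|\,\|h\|\int_0^1(1-s)^{-1/4}s^{-1/2}ds.$$
The last integral is finite, so (H) holds.

**Exact solutions.** For $\theta>0$ let $\phi_\theta(k)=2\theta k^{1/2}e^{-\theta k}$. Then $\|\phi_\theta\|=1$, $\|\Lambda\phi_\theta\|^2=1/\theta$ and $J\phi_\theta=2e^{-\theta k}$. Direct integration gives
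$$B(\phi_\theta,\phi_\theta)=(\theta^{-1}-k)\phi_\theta=\partial_\theta\phi_\theta,\qquad A\phi_\theta=\theta^{-1}\phi_\theta-\partial_\theta\phi_\theta.$$
Take $W$ scalar and $\sigma(u)=(1+\|u\|^2)^{(\gamma-1)/2}u$. This map is Lipschitz and satisfies (3). As long as $\theta>0$, the function $u=a\phi_\theta$ solves (2) if
$$da=-\frac a\theta\,dt+g(a)\,dW,\qquad\theta'=1-a,\qquad g(a)=a(1+a^2)^{(\gamma-1)/2}.\tag{16}$$
Here $\|\Lambda u\|^2=a^2/\theta$. If $a$ starts positive, it stays positive.

**(a)** Remove the noise and start from $(a,\theta)=(R,1)$. The quantity $a-\log a-\log\theta$ is conserved, and $a$ decreases to $1$ in finite time. At that time $\|\Lambda u\|^2=e^{R-1}/R$, whereas $\|\Lambda u_0\|^2=R^2$.

**(b)** Let $R\ge64$ and start from $(a,\theta)=(1,R/8)$, so that $\|u_0\|_V\le2$.

*First the noise raises $a$ to $R$.* While $t\le1/16$ and $a\le R$, we have $R/16\le\theta\le R/8+1$. Put $h(a)=\int_1^ads/g(s)$. Since $0<g'\le1$ and $a/g(a)\le2R$, Itô's formula gives $dh(a)\ge dW-33\,dt$.

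So on the event $\{W(1/16)>h(R)+3\}$, the process $a$ reaches $R$ at a time $t_1\le1/16$. This event has probability at least $ce^{-Ch(R)^2}$.

*Then the energy cascades.* Let $\mathcal M=\int_{t_1}^{\cdot}g(a)\,dW$. Stop it when $a$ leaves $(R/4,2R)$, when $\theta$ reaches $0$, or at time $t_1+1$. Its quadratic variation is at most $4R^2$. By the time-change theorem, $|\mathcal M|\le R/4$ throughout with conditional probability at least an absolute constant $c>0$.

On this event $a\le5R/4$ and $\theta'\le1-R/4$. Hence, before time $t_1+1$, either $\theta\to0$ or $a$ hits $R/4$. In the first case $\|\Lambda u\|\to\infty$.

In the second case, let $t_2$ be the hitting time. Put $I=\int_{t_1}^{t_2}dt/\theta$ and $\ell=\log(\theta(t_1)/\theta(t_2))$. By (16),
$$d(a-\log\theta)=-\theta^{-1}dt+d\mathcal M,$$
so $\ell+I=3R/4+\mathcal M(t_2)\ge R/2$. Since $a\ge2$, we also have $I\le\int_{t_1}^{t_2}(a-1)\theta^{-1}dt=\ell$. Therefore $\ell\ge R/4$, and
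$$\|\Lambda u(t_2)\|^2\ge\frac{(R/4)^2}{R/8+1}\,e^{R/4}\ge e^{R/4}.$$

We have shown that $\mathbb P(\sup_{[0,2]}\|\Lambda u\|\ge e^{R/8})\ge ce^{-Ch(R)^2}$. Finally, $h(R)\le CR^{1-\gamma}$ for $\gamma<1$, and $h(R)=\log R$ for $\gamma=1$. Take $R=8\log\lambda$. ∎

## References

- **[A]** A. Agresti, *Lagrangian chaos and unique ergodicity for stochastic primitive equations*, arXiv:2503.14658.
- **[BMR]** D. Barbato, F. Morandin, M. Romito, *Global regularity for a slightly supercritical hyperdissipative Navier–Stokes system*, Anal. PDE 7 (2014).
- **[CM]** I. Chueshov, A. Millet, *Stochastic 2D hydrodynamical type systems: well posedness and large deviations*, Appl. Math. Optim. 61 (2010).
- **[CT]** C. Cao, E. S. Titi, *Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics*, Ann. of Math. 166 (2007).
- **[DGTZ]** A. Debussche, N. Glatt-Holtz, R. Temam, M. Ziane, *Global existence and regularity for the 3D stochastic primitive equations of the ocean and atmosphere with multiplicative white noise*, Nonlinearity 25 (2012).
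- **[FMT]** C. Foias, C. F. Mondaini, E. S. Titi, *A discrete data assimilation scheme for the solutions of the 2D Navier–Stokes equations and their statistics*, arXiv:1602.05995.
- **[GKVZ]** N. Glatt-Holtz, I. Kukavica, V. Vicol, M. Ziane, *Existence and regularity of invariant measures for the three dimensional stochastic primitive equations*, arXiv:1311.4204.
- **[GZ]** N. Glatt-Holtz, M. Ziane, *Strong pathwise solutions of the stochastic Navier–Stokes system*, Adv. Differential Equations 14 (2009).
- **[IS]** T. Iwaniec, C. Sbordone, *Weak minima of variational integrals*, J. Reine Angew. Math. 454 (1994).
- **[KUZ]** I. Kukavica, K. Uğurlu, M. Ziane, *On the Galerkin approximation and strong norm bounds for the stochastic Navier–Stokes equations with multiplicative noise*, arXiv:1806.01498.
- **[KV]** I. Kukavica, V. Vicol, *Moments for strong solutions of the 2D stochastic Navier–Stokes equations in a bounded domain*, Asymptot. Anal. 90 (2014).
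- **[KZ]** I. Kukavica, M. Ziane, *On the regularity of the primitive equations of the ocean*, Nonlinearity 20 (2007).
- **[LLL]** Q. Lin, R. Liu, K. Lu, *Spectral gap for the stochastic primitive equations under degenerate Brownian forcing*, arXiv:2610.05814.
- **[LLX]** S. Li, W. Liu, Y. Xie, *Stochastic 3D Leray-α model with fractional dissipation*, arXiv preprint, May 2018.
- **[LR]** W. Liu, M. Röckner, *Stochastic Partial Differential Equations: An Introduction*, Springer, 2015.
- **[RW]** R. Rochberg, G. Weiss, *Derivatives of analytic families of Banach spaces*, Ann. of Math. 118 (1983).
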